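\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bary}{bar}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[Thm]{Question}
\numberwithin{equation}{section}

\title{Bi-Lipschitz and quasisymmetric extension into Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every bi-Lipschitz embedding of a subset of $\R^m$ into the $n$-th Heisenberg group, $m\le n$, extends to a bi-Lipschitz embedding of $\R^m$. The range is sharp. The same conclusion holds in every Carnot group that satisfies a linear-algebraic condition, which carries a theorem of David and Semmes from Euclidean spaces to Carnot groups of arbitrary step. We also prove quasisymmetric extension theorems, and deduce that in every Carnot group of dimension at least $18m^2$, each uniformly disconnected set lies on a quasisymmetric $m$-plane. Finally, we settle a question of Honeycutt and Vellis by determining which maps from subsets of the line into spaces with controlled geometry extend quasisymmetrically.
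\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Denjoy and Riesz, some arc passes through all points of a given planar Cantor set. Moore and Kline \cite{MK} went on to describe all compact planar sets that lie on arcs. Quantitative statements of this kind are usually derived from extension theorems: one parametrizes the set by a subset of $\R^m$ and then extends the parametrization. The basic result is due to David and Semmes, who needed it for the theory of uniform rectifiability.

\begin{Thm}[{\cite[Chapter 17]{DS91}}]\label{thm:DS}
If $n>2m$, then every bi-Lipschitz embedding of a subset of $\R^m$ into $\R^n$ extends to a bi-Lipschitz embedding of $\R^m$ into $\R^n$.
\end{Thm}

Much more is known for curves. MacManus treated the case $m=1$, $n=2$ \cite{M95}, and showed that compact uniformly disconnected subsets of $\R^n$ lie on quasisymmetric arcs \cite{M99}. Honeycutt, Vellis and Zimmerman \cite{HVZ} proved the case $m=1$ of Theorem \ref{thm:DS} in complete Ahlfors $Q$-regular spaces with a $(Q-1)$-Poincar\'e inequality, $Q>2$. Honeycutt and Vellis \cite{HV} extended the second result of MacManus to such spaces, under a topological hypothesis called full connectedness.

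Two problems are raised in \cite{HV}. The first is whether the higher dimensional rectifiability theorems of Badger and Vellis \cite{BV} have analogues in Carnot groups. The second is whether quasisymmetric maps on subsets of $\R$ extend as bi-Lipschitz maps do. In this paper we address both by a single method.

For $m\geq2$ the Poincar\'e inequality is of no help, since a Lipschitz surface in a Carnot group must solve a system of differential equations. Its place is taken by an algebraic condition. Let $G$ be a Carnot group with Lie algebra $V_1\oplus\cdots\oplus V_s$, step $s$, and homogeneous dimension $Q=\sum\ell\dim V_\ell$. We call an $m$-dimensional subspace $S\subset V_1$ with $[S,S]=0$ a \emph{regular $m$-plane} if, for each $\ell\geq2$, every linear map $\varphi:S\to V_\ell$ satisfying
\[ [X,\varphi(Y)]=[Y,\varphi(X)]\qquad\text{for all }X,Y\in S \]
has the form $\varphi(X)=[X,Z]$ with $Z\in V_{\ell-1}$. In step one this is vacuous, and in step two it is Gromov's $\Omega$-regularity \cite{G}. Our main result is the following.

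\begin{Thm}\label{thm:BL}
Let $G$ be a Carnot group with $Q>2m$ that has a regular $m$-plane. Then every $L$-bi-Lipschitz embedding $f:E\to G$ of a set $E\subset\R^m$ extends to an $L'$-bi-Lipschitz embedding $F:\R^m\to G$, where $L'$ depends only on $L$, $m$ and $G$.
\end{Thm}

Theorem \ref{thm:DS} is the abelian case. In Heisenberg groups the result covers every possible dimension.

\begin{Cor}\label{cor:Heis}
The conclusion of Theorem \ref{thm:BL} holds in the $n$-th Heisenberg group, and in the $n$-th quaternionic Heisenberg group, if and only if $m\le n$. It holds in the jet space $J^k(\R^n)$, $k\geq1$, whenever $m\le n$.
\end{Cor}

The extension of \emph{Lipschitz} maps into Carnot groups goes back to Gromov \cite{G}. Wenger and Young \cite{WY} proved it for Heisenberg groups and jet spaces when $m\le n$, with no control on injectivity. Di Donato and F\"assler \cite{DF} extended those subsets of Heisenberg groups which are intrinsic Lipschitz graphs over a horizontal subgroup. To our knowledge, for $m\geq2$ the extension of arbitrary bi-Lipschitz maps was not known in any nonabelian Carnot group.

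\subsection{Quasisymmetric extension and rectifiability}

A quasisymmetric embedding of $\R^m$ is always \emph{power} quasisymmetric, while one of a subset need not be \cite{TV}. Power quasisymmetry is therefore necessary for extension. See Section \ref{sec:prelim} for the definitions.

\begin{Thm}\label{thm:QS}
Let $G$ be a Carnot group, let $E\subset\R^m$, and let $f:E\to G$ be power quasisymmetric. Then $f$ extends to a quasisymmetric embedding of $\R^m$ into $G$ in each of the following cases:
\begin{enumerate}
\item $m=1$ and $Q>2$;
\item $G$ has a regular $m$-plane, $Q>2m$, and either $E$ is uniformly disconnected or $\dim_Af(E)<Q-m$;
\item $Q>3ms$, and either $E$ is uniformly disconnected or $\dim_Af(E)<Q-ms$.
\end{enumerate}
\end{Thm}

The control function of the extension depends only on $G$, $m$, the control function of $f$, and the constants of uniform disconnectedness of $E$ or of homogeneity of $f(E)$. Case (3) does not require $G$ to contain any rectifiable surface. If the target may be enlarged, then no hypothesis on $G$ or $E$ is needed.

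\begin{Cor}\label{cor:stable}
For every $m$, every nonabelian Carnot group $G$ is a homogeneous subgroup of a Carnot group $G'$ of the same step with the following property. Every bi-Lipschitz (power quasisymmetric) embedding of a subset of $\R^m$ into $G$ extends to a bi-Lipschitz (quasisymmetric) embedding of $\R^m$ into $G'$.
\end{Cor}

The next corollary gives the rectifiability theorems asked for in \cite{HV}.

\begin{Cor}\label{cor:rect}
Let $K$ be a uniformly disconnected subset of a Carnot group $G$.
\begin{enumerate}
\item If $Q>3ms$, and in particular if the topological dimension of $G$ is at least $18m^2$, then $K$ lies in a quasisymmetric image of $\R^m$ in $G$.
\item The same is true if $G$ is as in Theorem \ref{thm:BL}. If in that case $\dim_AK<m$, then $K$ lies in a bi-Lipschitz image of $\R^m$ in $G$.
\end{enumerate}
\end{Cor}

We do not claim that the numerical bounds in Theorem \ref{thm:QS} are optimal, or that regular planes are necessary in Theorem \ref{thm:BL}. The following remains open.

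\begin{quest}
Suppose that $Q>2m$ and that all Lipschitz maps from subsets of $\R^m$ into $G$ have Lipschitz extensions. Does the conclusion of Theorem \ref{thm:BL} hold?
\end{quest}

\subsection{Extension from subsets of the line}

Question 1.4 of \cite{HV} asks whether every quasisymmetric embedding $f:E\to X$, $E\subset\R$, extends to $\R$ when $X$ is fully connected and is as in Theorem \ref{thm:PI} below. Earlier results of Vellis \cite{Ve} treat Euclidean targets and increase the dimension. By Theorem \ref{thm:QS}(1), in Carnot groups the only obstruction is the failure of power quasisymmetry. In general there is exactly one more.

Let $E$ be closed and let $A\geq1$. An \emph{$A$-bridge} over a bounded component $(a,b)$ of $\R\setminus E$ is a unit speed curve $\gamma:[0,T]\to X$ from $f(a)$ to $f(b)$ such that
\[ T\le A\,d(f(a),f(b))\qquad\text{and}\qquad \dist(\gamma(t),f(E))\geq A^{-1}\min\{t,T-t\}. \]
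Over an unbounded component with endpoint $a$, it is a unit speed curve $\gamma:[0,\infty)\to X$ with $\gamma(0)=f(a)$ and $\dist(\gamma(t),f(E))\geq t/A$. Bridges may intersect themselves and one another.

\begin{Thm}\label{thm:PI}
Let $X$ be a complete, unbounded, $Q$-regular space with a $(Q-1)$-Poincar\'e inequality, $Q>2$. Let $E\subset\R$ be closed with at least two points. An embedding $f:E\to X$ extends to a quasisymmetric embedding of $\R$ if and only if it is power quasisymmetric and, for some $A$, every component of $\R\setminus E$ has an $A$-bridge. The second condition cannot be omitted, even if $X$ is fully connected.
\end{Thm}

\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:flex} we introduce \emph{flat} maps, which at every scale are close to a left translate of a fixed model surface, and we show that sufficiently flat maps extend. In Section \ref{sec:GP} we arrange that the extension moves away from a given small set at a definite rate.

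The main construction is in Section \ref{sec:straight}. We triangulate $\R^m\setminus E$ finely and map each simplex to a much larger flat simplex, in the spirit of the folded maps of Gromov \cite{G} and Young \cite{Y}. Each new simplex is made to move away from all earlier nearby ones, including its own faces. This one requirement both opens the folds and removes the distant self-intersections. The results stated above are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the constants in the hypotheses at hand and on parameters already fixed. We write $a\simeq b$ if $a\lesssim b\lesssim a$. The open $t$-neighborhood of a set $Y$ is $N(Y,t)$.

\subsection{Metric spaces and mappings}

A metric measure space is \emph{$Q$-regular} if $\mu(B(z,r))\simeq r^Q$ for $0<r<\diam X$. For Poincar\'e inequalities see \cite{H01}. A set $Y$ is \emph{$(C,\alpha)$-homogeneous} if, for $0<t\le r$, its intersection with any ball of radius $r$ can be covered by at most $C(r/t)^\alpha$ balls of radius $t$. The infimum of such $\alpha$ is the Assouad dimension $\dim_AY$. If $Y$ is such a set in an unbounded $Q$-regular space and $\alpha<Q$, then
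\begin{equation}\label{eq:por}
\mu(N(Y,t)\cap B(z,r))\lesssim(t/r)^{Q-\alpha}\mu(B(z,r)),\qquad 0<t\le r.
\end{equation}
In particular $Y$ is \emph{porous}: every ball of radius $r$ contains a point at distance $\gtrsim r$ from $Y$.

A space is \emph{uniformly disconnected} if there is $c>0$ such that every finite chain of points from $x$ to $y$ has a step of length at least $c\,d(x,y)$.

An embedding $f$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if
\[ d(f(x),f(y))\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)d(f(x),f(z))\qquad\text{whenever }x\neq z. \]
It is \emph{power quasisymmetric} if one can take $\eta=H\psi$, where $H\geq1$, $\psi(t)=\max\{t^\nu,t^{1/\nu}\}$ and $0<\nu\le1$. On connected spaces the two notions agree \cite[Chapter 11]{H01}. Maps of all these classes into complete spaces extend to the closure of their domain.

\subsection{Carnot groups}

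A Carnot group $G$ is a simply connected Lie group whose Lie algebra $\mathfrak g=V_1\oplus\cdots\oplus V_s$ satisfies $[V_1,V_\ell]=V_{\ell+1}$, with $V_{s+1}=0$. We fix an inner product on $\mathfrak g$ for which the layers are orthogonal, and use exponential coordinates. The Carnot--Carath\'eodory metric $d$ is geodesic and left invariant, and the dilations $D_r$ multiply it by $r$. Haar measure $\mu$ is left and right invariant, and we normalize it so that $\mu(B(p,r))=r^Q$. On bounded sets, $d(p,q)\lesssim|p-q|^{1/s}$.

Given finitely many points $p_i\in G$ and weights $t_i\geq0$ of sum $1$, the \emph{barycenter} $b=\bary(t_i,p_i)$ is defined by $\sum t_i\log(b^{-1}p_i)=0$; compare \cite{BK}. The $V_\ell$-component of $\log(b^{-1}p)$ is $p_\ell-b_\ell$ plus a polynomial in the lower components. Hence $b$ exists, is unique, and is a polynomial in $(t_i,p_i)$. By uniqueness, the barycenter commutes with dilations and with left and right translations, and it equals $p$ if all $p_i=p$.

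\subsection{Whitney decompositions}\label{sec:Wh}

Whenever a closed set $\emptyset\neq A\subsetneq\R^m$ is under discussion, we write $\Omega=\R^m\setminus A$ and $\delta(x)=\dist(x,A)$, and $\hat x$ denotes a point of $A$ nearest to $x$. We use three standard constructions.

First, $\Omega$ is covered by closed balls $B_i=\overline B(x_i,r_i)$ with $r_i=\delta(x_i)/10$. They split into $N(m)$ families, in each of which the balls $3B_i$ are disjoint. There is a smooth partition of unity $\{\phi_i\}$ with $\phi_i$ supported in $B_i$ and $|\partial^\gamma\phi_i|\lesssim_\gamma r_i^{-|\gamma|}$.

Second, for each $h\in(0,1/4)$ there is a locally finite triangulation $\T_h$ of $\Omega$ by closed affine simplices with the following properties. The simplices belong to a finite set of similarity classes depending only on $h$ and $m$. If $\dim\tau\geq1$ and $x\in\tau$, then $c(h,m)\delta(x)\le\diam\tau\le h\delta(x)$. The vertices are colored by $0,\dots,m$ so that adjacent ones have different colors. To obtain $\T_h$, triangulate the dyadic Whitney cubes compatibly and subdivide barycentrically enough times.

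Third, the formula
\[ j(x,y)=\log\left(1+\frac{|x-y|}{\min\{\delta(x),\delta(y)\}}\right) \]
defines a metric on $\Omega$. If $|x-y|\le\delta(x)/2$, then $j(x,y)\simeq|x-y|/\delta(x)$.

\section{Flexible models}\label{sec:flex}

A \emph{model of exponent} $\beta\in(0,1]$ is a map $\Phi:\R^m\to G$ such that $\Phi(0)=1$ and, for some $L_0\geq1$,
\[ L_0^{-1}|x-y|^\beta\le d(\Phi(x),\Phi(y))\le L_0|x-y|^\beta. \]
If $S$ is a regular $m$-plane, identified isometrically with $\R^m$, then $\exp|_S$ is a model of exponent $1$.

Fix a model and put $\Phi_{xy}=\Phi(x)^{-1}\Phi(y)$. For a map $\sigma:A\to G$ with $A\subset\R^m$, let
\[ \Delta_\sigma(x,y)=d(\sigma(x)\Phi_{xy},\sigma(y)). \]
We say that $\sigma$ is \emph{$\e$-flat} if $\Delta_\sigma(x,y)\le\e|x-y|^\beta$ for all $x,y\in A$. Left translates of $\e$-flat maps are $\e$-flat. If $\e\le1/(2L_0)$, then $d(\sigma(x),\sigma(y))\simeq|x-y|^\beta$ with constant $2L_0$. The model is \emph{flexible} if for each $\e>0$ there is $\e'>0$ such that every $\e'$-flat map, on any subset of $\R^m$, extends to an $\e$-flat map on $\R^m$.

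By left invariance, scaling, and uniform continuity of multiplication on bounded sets, there is a nondecreasing function $\omega$ with $\omega(t)\geq t$ and $\omega(0+)=0$ such that
\begin{equation}\label{eq:omega}
d(p,q)\le\e r^\beta,\quad|x-y|\le r\qquad\Longrightarrow\qquad d(p\Phi_{xy},q\Phi_{xy})\le\omega(\e)r^\beta.
\end{equation}
Since $\Phi_{xz}\Phi_{zy}=\Phi_{xy}$, this has two consequences.
\begin{enumerate}[(F1)]
\item If $\diam\{x,y,z\}\le r$ and $\Delta_\sigma(x,z),\Delta_\sigma(z,y)\le\e r^\beta$, then $\Delta_\sigma(z,x),\Delta_\sigma(x,y)\le2\omega(\e)r^\beta$.
\item Moving $\sigma(x)$ and $\sigma(y)$ by at most $\e|x-y|^\beta$ changes $\Delta_\sigma(x,y)$ by at most $2\omega(\e)|x-y|^\beta$.
\end{enumerate}

This section is devoted to the following two propositions.

\begin{Prop}\label{prop:flex}
A model is flexible if it is $\exp|_S$ for a regular plane $S$, or if its exponent is at most $1/s$.
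\end{Prop}

\begin{Prop}\label{prop:snow}
If $0<\beta<1/s$ and $\beta(Q-2ms)>m$, then $G$ has a model of exponent $\beta$.
\end{Prop}

\subsection{Correcting almost horizontal maps}

Let $S=\R^m$ be a regular plane and let $\Omega$ be as in \S\ref{sec:Wh}. The Maurer--Cartan form of a smooth map $F:\Omega\to G$ is the $\mathfrak g$-valued $1$-form $\theta=F^{-1}\dd F$. It satisfies $\dd\theta+\frac12[\theta,\theta]=0$. The Maurer--Cartan form of $\exp|_S$ is the inclusion $\iota:S\to V_1$. For a $\mathfrak g$-valued $q$-form $w=\sum w_\ell$, with $w_\ell$ taking values in $V_\ell$, set
\[ \|w\|_k=\max_{\ell}\max_{|\gamma|\le k}\ \sup_\Omega\ \delta^{|\gamma|+q-\ell}|\partial^\gamma w_\ell|. \]

The next lemma is proved by Moser's iteration \cite{Mo}. The use of an implicit function theorem of Nash type for horizontal maps is due to Gromov \cite{G}.

\begin{Lem}\label{lem:NM}
Let $K=16(s+1)$. For each $\e>0$ there is $\eta>0$, independent of $\Omega$, with the following property. If $F_0:\Omega\to G$ is smooth and its Maurer--Cartan form satisfies $\|\theta_0-\iota\|_K\le\eta$, then there is a $C^1$ map $F:\Omega\to G$ with $d(F,F_0)\le\e\delta$ whose Maurer--Cartan form $\theta$ is $V_1$-valued and satisfies $|\theta-\iota|\le\e$.
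\end{Lem}

\begin{proof}
We may assume that $s\geq2$. Up to constants, $\|w\|_k$ is the supremum of the $C^k$ norms of $w$ on the balls $B_i$, after domain and target are dilated by $1/r_i$. Hence the usual product, composition and interpolation estimates hold with constants independent of $\Omega$. In particular,
\[ \|\dd w\|_k\lesssim\|w\|_{k+1},\qquad\|[w,w']\|_k\lesssim\|w\|_k\|w'\|_0+\|w\|_0\|w'\|_k,\qquad\|w\|_s\lesssim\|w\|_0^{1-s/K}\|w\|_K^{s/K}. \]
Fix a smooth kernel supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,K$. For a function $\xi:\Omega\to\mathfrak g$ and $\lambda\geq1$, convolve each $\phi_i\xi$ with this kernel at scale $r_i/\lambda$, and call the sum $T_\lambda\xi$. For $k\le k'\le K+1$,
\[ \|T_\lambda\xi\|_{k'}\lesssim\lambda^{k'-k}\|\xi\|_k,\qquad\|\xi-T_\lambda\xi\|_k\lesssim\lambda^{k-k'}\|\xi\|_{k'}. \]

\emph{Step 1: linear algebra.} Regularity says that for $\ell\geq2$ the sequence
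\[ V_{\ell-1}\xrightarrow{[\iota,\cdot]}S^*\otimes V_\ell\xrightarrow{[\iota,\cdot]}\Lambda^2S^*\otimes V_{\ell+1} \]
is exact. Choose a complement $U_\ell$ of the kernel of the first map and a complement $W_\ell$ of its image. For $a\in S^*\otimes V_1$ near $\iota$, the map $[a,\cdot]$ is injective on $U_\ell$ and on $W_\ell$, and $S^*\otimes V_\ell=[a,U_\ell]\oplus W_\ell$. Thus there are linear maps $P_a:S^*\otimes V_\ell\to U_\ell$ with $w-[a,P_aw]\in W_\ell$, and left inverses $R_a$ of $[a,\cdot]|_{W_\ell}$, all depending smoothly on $a$.

\emph{Step 2: one correction.} Let $F$ be smooth with $\|\theta-\iota\|_s\le c_0$, where $c_0$ is a small constant. Write $\theta=a+u$ with $a=\theta_1$. The Maurer--Cartan equation reads
\[ \dd a=0,\qquad\tfrac12[a,a]=-\dd u_2,\qquad\dd u_{\ell+1}+[a,u_\ell]+\tfrac12[u,u]_{\ell+1}=0\quad(\ell\geq2). \]
Put $\xi_s=0$ and $v_{s+1}=0$, and for $\ell=s,\dots,2$ define
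\[ w_\ell=u_\ell+\dd\xi_\ell,\qquad\xi_{\ell-1}=-P_aw_\ell,\qquad v_\ell=w_\ell+[a,\xi_{\ell-1}]. \]
Downward induction gives $\|\xi_\ell\|_\ell\lesssim\|u\|_s$. Together with the product and composition estimates, this shows that $\xi=\sum\xi_\ell$ satisfies
\begin{equation}\label{eq:xi}
\|\xi\|_1\lesssim\|u\|_s,\qquad\|\xi\|_{K-s}\lesssim\|\theta\|_K.
\end{equation}
By the Maurer--Cartan equation and the Jacobi identity,
\[ \dd v_{\ell+1}=-[a,w_\ell]-\tfrac12[u,u]_{\ell+1},\qquad[a,v_\ell]=[a,w_\ell]-[\dd u_2,\xi_{\ell-1}]. \]
Since $v_\ell$ takes values in $W_\ell$, it follows that
\[ v_\ell=-R_a\left(\dd v_{\ell+1}+\tfrac12[u,u]_{\ell+1}+[\dd u_2,\xi_{\ell-1}]\right). \]
A second downward induction gives $\|v_\ell\|_{\ell-2}\lesssim\|u\|_s^2$.

Let $\zeta=T_\lambda\xi$ and $F'=F\exp\zeta$. The Maurer--Cartan form of $F'$ is
\[ \theta'=a'+u'=\theta+\dd\zeta+[\theta,\zeta]+\cdots, \]
where the dots stand for finitely many iterated brackets of $\theta,\zeta,\dd\zeta$, each with at least two entries equal to $\zeta$ or $\dd\zeta$. Hence $\|u'-\sum v_\ell\|_0\lesssim\|\xi-\zeta\|_1+\|u\|_s^2$. Using \eqref{eq:xi} we obtain
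\begin{equation}\label{eq:step}
\|u'\|_0\lesssim\|u\|_s^2+\lambda^{s+1-K}\|\theta\|_K,\qquad\|\theta'\|_K\lesssim\lambda^{s+1}\|\theta\|_K,\qquad\|\theta'-\theta\|_s\lesssim\lambda^s\|u\|_s.
\end{equation}
Moreover $d(F',F)\lesssim\|u\|_s^{1/s}\delta$.

\emph{Step 3: iteration.} Let $\kappa=4(s+1)$, $\lambda_0=\eta^{-1/\kappa}$ and $\lambda_{n+1}=\lambda_n^{3/2}$. Define $F_{n+1}$ from $F_n$ by Step 2 with $\lambda=\lambda_n$. We claim that if $\eta$ is small, then
\[ \|u_n\|_0\le\lambda_n^{-\kappa},\qquad\|\theta_n\|_K\le\lambda_n^\kappa,\qquad\|\theta_n-\iota\|_s\le\eta+\sum_{i<n}\lambda_i^{-1}\le c_0, \]
where the subscript now refers to $F_n$. This is clear for $n=0$. If it holds for $n$, then interpolation gives $\|u_n\|_s\lesssim\lambda_n^{-7\kappa/8}$. The three right-hand sides in \eqref{eq:step} are then at most constant multiples of $\lambda_n^{-7\kappa/4}$, $\lambda_n^{5\kappa/4}$ and $\lambda_n^{-5\kappa/8}$. Since $\lambda_0$ is large, the claim follows for $n+1$, and also $\|\theta_{n+1}-\theta_n\|_s\le\lambda_n^{-1}$ and $d(F_{n+1},F_n)\le\lambda_n^{-1}\delta$.

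Thus $F_n$ converges locally in $C^1$, and the limit has $u=0$. It satisfies the required bounds because $\sum\lambda_n^{-1}\to0$ as $\eta\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flex}}

Let $\sigma:A\to G$ be $\e'$-flat. We may assume that $A$ is closed, nonempty and proper. Below, $o(1)$ tends to $0$ with $\e'$, uniformly in $A$, $\sigma$ and the points involved. It suffices to find an extension $F$ such that for $x\in\Omega$,
\begin{equation}\label{eq:loc}
\Delta_F(\hat x,x)=o(1)\delta(x)^\beta,\qquad\Delta_F(x,y)=o(1)|x-y|^\beta\quad\text{if }|x-y|\le\delta(x)/2.
\end{equation}
Indeed, if $x,y\in\R^m$ and $|x-y|>\delta(x)/2$, then $\{x,\hat x,\hat y,y\}$ has diameter at most $6|x-y|$. Applying (F1) along this chain gives $\Delta_F(x,y)=o(1)|x-y|^\beta$.

Put $b_i=\sigma(\hat x_i)\Phi(\hat x_i)^{-1}$, and on $\Omega$ define
\[ b(y)=\bary(\phi_i(y),b_i),\qquad F_0(y)=b(y)\Phi(y). \]
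Fix $x\in\Omega$ and let $r=\delta(x)$. Replace $\Phi$ by the map $y\mapsto D_{r^{-\beta}}(\Phi(\hat x)^{-1}\Phi(\hat x+ry))$, which is a model with the same constants, and transform $\sigma$ in the same way. By the equivariance of barycenters, the definition of $F_0$ is compatible with this change. So we may assume that $\hat x=0$, $\sigma(0)=1$ and $\delta(x)=1$.

Boundedly many $B_i$ meet $B=\overline B(x,1/2)$. For these, $|\hat x_i|\lesssim1$ and $d(\sigma(\hat x_i),\Phi(\hat x_i))\lesssim\e'$, so $d(b_i,1)=o(1)$. Therefore $b$ is $o(1)$-close to the constant map $1$ in $C^k(B)$, for each fixed $k$. This gives the first estimate in \eqref{eq:loc} for $F_0$.

If $\beta\le1/s$, then for $y\in B$,
\[ \Delta_{F_0}(x,y)=d(b(x)\Phi(y),b(y)\Phi(y))\lesssim|b(x)-b(y)|^{1/s}=o(1)|x-y|^\beta, \]
and we take $F=F_0$ on $\Omega$.

If $\Phi=\exp|_S$, we have shown that $\|\theta_0-\iota\|_K=o(1)$, and we take $F$ from Lemma \ref{lem:NM}. The first estimate in \eqref{eq:loc} persists. For the second, note that the curve $t\mapsto F(x+t(y-x))$ is horizontal, with left logarithmic derivative within $o(1)|x-y|$ of the constant $y-x$. Translate it to start at $1$ and dilate by $1/|x-y|$. The estimate now follows from the continuous dependence of solutions of ordinary differential equations on their coefficients. \qed

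\subsection{Proof of Proposition \ref{prop:snow}}

As in the proof of Assouad's theorem by Naor and Neiman \cite{NN}, we add one scale at a time using the Lov\'asz local lemma. In this proof $\R^m$ carries the maximum norm.

Fix a smooth $\chi:\R^m\to[0,1]$ with $\chi(x)=1$ for $|x|\le1/2$ and $\chi(x)=0$ for $|x|\geq1$. Given points $g_z$, $z\in\Z^m$, in the closed unit ball of $G$, let
\[ h(x)=\prod_{z\in\Z^m}\exp(\chi(x-z)\log g_z), \]
with the product taken in lexicographic order. These maps and their first derivatives are uniformly bounded. For a large $\lambda$, and maps $h_k$ of this form to be chosen, put $\Psi_0\equiv1$ and
\[ \Psi_k(x)=D_{\lambda^\beta}(\Psi_{k-1}(x/\lambda))\,h_k(x),\qquad\Phi_k(x)=D_{\lambda^{-k\beta}}(\Psi_k(\lambda^kx)). \]
The constants $C,C_1,C_2$ below are independent of $\lambda$ and of the choices.

The supremum $M_k$ of the norm of the Maurer--Cartan form of $\Psi_k$ satisfies $M_k\le C\lambda^{\beta s-1}M_{k-1}+C$. As $\beta s<1$, for large $\lambda$ we get $M_k\le2C$, and so
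\begin{equation}\label{eq:up}
d(\Psi_k(x),\Psi_k(y))\le C_1|x-y|^{1/s}\qquad\text{if }|x-y|\le3.
\end{equation}
Also $d(\Phi_k,\Phi_{k-1})\le C\lambda^{-k\beta}$. Hence $\Phi_k$ converges to a map $\Phi_\infty$ with $d(\Phi_\infty,\Phi_k)\le t\lambda^{-k\beta}$, where $t=C_2\lambda^{-\beta}$.

We claim that, given $\Psi_{k-1}$, one can choose $h_k$ so that
\begin{equation}\label{eq:low}
d(\Psi_k(x),\Psi_k(y))\geq3t\qquad\text{if }3\le|x-y|\le3\lambda.
\end{equation}
Let $\Gamma=(t/C_1)^s\Z^m$. By \eqref{eq:up} it suffices to avoid the events $d(\Psi_k(x),\Psi_k(y))<5t$, where $x,y\in\Gamma$ and $2\le|x-y|\le4\lambda$. Choose the $g_z$ independently according to $\mu$. For each such pair there is $z$ with $\chi(x-z)=1$ and $\chi(y-z)=0$. Given the other variables, $\Psi_k(y)$ is fixed and $\Psi_k(x)=pg_zq$ with fixed $p,q$. So each event has probability at most $(5t)^Q$. It shares variables with at most $C\lambda^mt^{-2ms}$ other events, and by hypothesis $\lambda^mt^{Q-2ms}\to0$ as $\lambda\to\infty$. For large $\lambda$, the local lemma \cite{EL} shows that any finitely many of the events can be avoided. By compactness, all of them can.

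Now let $3\lambda^{-k}\le|x-y|\le3\lambda^{1-k}$ with $k\geq1$. Using \eqref{eq:low} for $\Psi_k$ and \eqref{eq:up} for $\Psi_{k-1}$,
\[ t\lambda^{-k\beta}\le d(\Phi_\infty(x),\Phi_\infty(y))\le(3C_1+2t)\lambda^{(1-k)\beta}. \]
Thus $d(\Phi_\infty(x),\Phi_\infty(y))\simeq|x-y|^\beta$ for $|x-y|\le3$. By the Arzel\`a--Ascoli theorem, a subsequence of the maps $x\mapsto D_{n^\beta}(\Phi_\infty(0)^{-1}\Phi_\infty(x/n))$ converges to a model. \qed

\section{Avoiding small sets}\label{sec:GP}

From now on we treat two kinds of targets together. We call $X$ \emph{admissible}, with exponents $\beta$ and $\alpha_0$, in either of the following cases.
\begin{enumerate}[(A)]
\item $X$ is a Carnot group with a flexible model of exponent $\beta$, and $Q>2m/\beta$. Here $\alpha_0=Q-m/\beta$.
\item $m=1$, and $X$ is complete, geodesic, unbounded and $Q$-regular, with a $p$-Poincar\'e inequality for some $1\le p<Q-1$. Here $\beta=1$ and $\alpha_0=Q-p$.
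\end{enumerate}
In both cases $m/\beta<\alpha_0$. In the next two lemmas, $Y\subset X$ is any $(C,\alpha)$-homogeneous set with $\alpha<\alpha_0$. It is essential that the numbers $\e'$ and $C_0$ do not depend on $(C,\alpha)$. The constant $c>0$ may depend on $(C,\alpha)$, but not otherwise on $Y$.

\begin{Lem}\label{lem:avoidA}
In case (A), for each $\e\in(0,1]$ there is $\e'>0$ such that every $\e'$-flat map on a nonempty closed set $A\subset\R^m$ has an $\e$-flat extension $\sigma:\R^m\to X$ with
\[ \dist(\sigma(x),Y)\geq c\dist(x,A)^\beta. \]
Here $c$ depends only on $\e$, $C$, $\alpha$ and the model.
\end{Lem}

\begin{proof}
Use the $N=N(m)$ families of balls from \S\ref{sec:Wh}. Choose $\e=\e_N\geq\dots\geq\e_0>0$ so that $2\e_{k-1}$-flat maps have $\e_k$-flat extensions. Choose $\e'$ so that the given map has an $\e_0$-flat extension $\sigma_0$. We construct $\e_k$-flat extensions $\sigma_k$ with $\dist(\sigma_k(x),Y)\geq c_k\delta(x)^\beta$ on the balls of the first $k$ families, starting from $c_0=1$. All these maps are $\beta$-H\"older with constant $L_1=L_0+1$.

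Given $\sigma_{k-1}$, fix $\kappa,\eta\in(0,1)$ with $2L_1\kappa^\beta\le c_{k-1}/2$ and $2\omega(\eta/\kappa^\beta)\le\e_{k-1}$. We claim that there is $t>0$ such that for each ball $B=\overline B(x_B,r)$ of the $k$-th family, some $g_B\in X$ satisfies
\[ d(g_B\sigma_{k-1}(x),\sigma_{k-1}(x))\le\eta r^\beta,\qquad\dist(g_B\sigma_{k-1}(x),Y)\geq tr^\beta\qquad(x\in B). \]
After translating and dilating, assume that $r=1$ and $\sigma_{k-1}(x_B)=1$. Let $U$ be a neighborhood of $1$ whose elements, acting on the left, move each point of $\overline B(1,L_1)$ by at most $\eta$. For $t<1$, cover $\sigma_{k-1}(B)$ by $\lesssim t^{-m/\beta}$ balls $B(p,t)$, and cover $Y\cap B(1,L_1+2)$ by $\lesssim t^{-\alpha}$ balls $B(q,t)$. If $g\in U$ and $\dist(g\sigma_{k-1}(B),Y)<t$, then $g\in B(q,3t)p^{-1}$ for some $p$ and $q$. The union of these sets has measure $\lesssim t^{\alpha_0-\alpha}$, which is less than $\mu(U)$ for small $t$. This proves the claim.

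Consider the map equal to $g_B\sigma_{k-1}$ on each $B$ of the $k$-th family, and to $\sigma_{k-1}$ off the interiors of the balls $(1+\kappa)B$. It is $\e_{k-1}$-flat on each of these pieces, and $B$ is at distance at least $\kappa r$ from the other pieces. By (F2) the map is $2\e_{k-1}$-flat. Let $\sigma_k$ be an $\e_k$-flat extension.

On $B$ we have $\delta\le11r$, so the required bound holds there. A point $x\in(1+\kappa)B\setminus B$ is within $\kappa r$ of a point where $\sigma_k=\sigma_{k-1}$, so
\[ d(\sigma_k(x),\sigma_{k-1}(x))\le2L_1(\kappa r)^\beta\le\tfrac12c_{k-1}\delta(x)^\beta. \]
Hence $c_k=\min\{c_{k-1}/2,t/11\}$ works. Take $\sigma=\sigma_N$.
\end{proof}

The first two steps of the next proof adapt \cite[Section 3]{HVZ} so that the length bound is independent of $Y$.

\begin{Lem}\label{lem:avoidB}
In case (B), there is $C_0$ depending only on $X$ such that any distinct $z,w\in X$ are joined by a curve $\gamma:[0,1]\to X$ with
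\[ c|t-t'|\le\frac{d(\gamma(t),\gamma(t'))}{d(z,w)}\le C_0|t-t'|,\qquad\dist(\gamma(t),Y)\geq c\,d(z,w)\min\{t,1-t\}. \]
\end{Lem}

\begin{proof}
We may assume that $d(z,w)=1$ and $z,w\in Y$.

\emph{Step 1.} By \cite[Theorem 3.2]{HaK}, a Lipschitz function $v$ with a bounded continuous upper gradient $g$ satisfies
\[ |v(x)-v(y)|\le C_1d(x,y)\bigl(Mg^p(x)+Mg^p(y)\bigr)^{1/p}, \]
where $M$ is the centered maximal operator and $C_1\geq1$ depends only on $X$. Suppose that $d(x,y)\le r$ and $\dist(\{x,y\},Y)\geq\kappa r$. For $t<\kappa/6$, take a continuous $g:X\to[1,5C_1/t]$ equal to $5C_1/t$ on $N(Y,2tr)$ and to $1$ off $N(Y,3tr)$. By \eqref{eq:por}, and because $Q-\alpha>p$, we can fix $t$ so small that $Mg^p\le2$ at $x$ and $y$. Let $v$ be the $g$-weighted length distance from $x$. The inequality yields a curve from $x$ to $y$ with $\int g\,ds<5C_1r$. This curve has length less than $5C_1r$ and cannot reach $N(Y,tr)$.

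\emph{Step 2.} By porosity, for $k\geq0$ there are $z_k\in B(z,2^{-k})$ and $w_k\in B(w,2^{-k})$ at distance $\gtrsim2^{-k}$ from $Y$. Join consecutive points of the sequence $\dots,z_1,z_0,w_0,w_1,\dots$ by Step 1. We obtain a unit speed curve $\gamma_0:[0,T]\to X$ from $z$ to $w$ with $T\le C_0:=55C_1$ and
\[ \min\{t,T-t\}\le A\dist(\gamma_0(t),Y), \]
where $A\geq C_0$ depends on $(C,\alpha)$.

\emph{Step 3.} Let $W=1$ on the image of $\gamma_0$ and $W=8A^2$ elsewhere. Since $W$ is lower semicontinuous and $X$ is proper, some curve $\gamma$ from $z$ to $w$ minimizes $\int W\,ds$. Its length is at most $T$. By comparison with geodesics, every subcurve has length at most $8A^2$ times the distance between its ends. With constant speed, $\gamma$ therefore satisfies the first assertion.

For the second it suffices to show that $\dist(x,\{z,w\})\le4A\dist(x,Y)$ for $x$ on $\gamma$. This is clear if $x$ lies on $\gamma_0$. Otherwise $x$ lies on an excursion of $\gamma$ away from $\gamma_0$, of length $\ell$, with ends $\gamma_0(t_1)$ and $\gamma_0(t_2)$. Minimality gives $8A^2\ell\le|t_1-t_2|\le A$. Let $e_i=\min\{t_i,T-t_i\}$, and assume that $e_1\geq e_2$.

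If $t_1$ and $t_2$ lie in the same half of $[0,T]$, then $|t_1-t_2|\le e_1$. If not, then $1\le2e_1+\ell\le2e_1+\frac12$, so $|t_1-t_2|\le4Ae_1$. In both cases $\ell\le e_1/(2A)$. Hence $\dist(x,Y)\geq e_1/(2A)$, while $\dist(x,\{z,w\})\le2e_1$.
\end{proof}

\section{Straightening rough extensions}\label{sec:straight}

Fix for this section an admissible space $X$, a closed set $E\subsetneq\R^m$ with at least two points, and an $H\psi$-quasisymmetric embedding $f:E\to X$, where $\psi(t)=\max\{t^\nu,t^{1/\nu}\}$. We use the notation of \S\ref{sec:Wh} with $A=E$.

\subsection{The gauge}

The size that the image of a ball should have is recorded by
\[ \rho(a,r)=\inf_{b\in E\setminus\{a\}}d(f(a),f(b))\,\psi\left(\frac r{|a-b|}\right),\qquad a\in E,\ r>0. \]
If $f$ is bi-Lipschitz we take $\nu=1$, and then $\rho(a,r)\simeq r$.

\begin{Lem}\label{lem:gauge}
For distinct $a,a'\in E$:
\begin{enumerate}[(a)]
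\item $\rho(a,|a-a'|)\simeq d(f(a),f(a'))$;
\item $t^\nu\rho(a,r)\le\rho(a,tr)\le t^{1/\nu}\rho(a,r)$ for $t\geq1$;
\item $\rho(a,r)\simeq\rho(a',r)$ for $r\geq|a-a'|$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) restates quasisymmetry, and (b) follows from the same inequalities for $\psi$. For (c), let $b\neq a$. We show that $\rho(a',r)\lesssim d(f(a),f(b))\psi(r/|a-b|)$. If $|a-b|\geq2|a-a'|$, this holds because $|a'-b|\geq|a-b|/2$ and $d(f(a'),f(b))\le(1+H)d(f(a),f(b))$. Otherwise, by quasisymmetry,
\[ \rho(a',r)\le d(f(a),f(a'))\left(\frac r{|a-a'|}\right)^{1/\nu}\lesssim d(f(a),f(b))\left(\frac r{|a-b|}\right)^{1/\nu}.\qedhere \]
\end{proof}

Put $\rho(x)=\rho(\hat x,\delta(x))$ on $\Omega$ and $\rho(x)=0$ on $E$. For $x,y\in\Omega$ we have, quantitatively,
\begin{equation}\label{eq:near}
j(x,y)\lesssim1\qquad\Longleftrightarrow\qquad\rho(x)\simeq\rho(y)\ \text{ and }\ d(f(\hat x),f(\hat y))\lesssim\rho(x).
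\end{equation}
The forward implication is immediate from Lemma \ref{lem:gauge}. Conversely, the right side gives $|\hat x-\hat y|\lesssim\delta(x)$ by (a) and (b). Then $\rho(\hat y,\delta(x))\simeq\rho(x)\simeq\rho(\hat y,\delta(y))$, and so $\delta(x)\simeq\delta(y)$.

A \emph{rough extension} of $f$ is a map $g:\Omega\to X$ such that
\begin{enumerate}[(R1)]
\item $d(g(x),f(\hat x))\lesssim\rho(x)$;
\item $d(g(x),g(y))\le\varpi(|x-y|/\delta(x))\rho(x)$ for $|x-y|\le\delta(x)/2$, where $\varpi$ is nondecreasing and $\varpi(0+)=0$.
\end{enumerate}
It is \emph{separated} if in addition
\begin{enumerate}
\item[(R3)] $\dist(g(x),f(E))\gtrsim\rho(x)$.
\end{enumerate}
All our extension theorems rest on the following proposition.

\begin{Prop}\label{prop:straight}
Let $g$ be a rough extension of $f$. Suppose that $g$ is separated, or that $f(E)$ is $(C,\alpha)$-homogeneous with $\alpha<\alpha_0$. Then $f$ extends to a quasisymmetric embedding $F:\R^m\to X$, quantitatively. If $f$ is bi-Lipschitz and $\beta=1$, then $F$ is bi-Lipschitz.
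\end{Prop}

\subsection{Extension over simplices}

\begin{Lem}\label{lem:cells}
Let $g$ be a rough extension and let $\lambda>0$. For some $h$, a map $F:\Omega\to X$ can be built over the simplices of $\T_h$ in the following manner. Once $F$ has been built on $\partial\tau$, one may prescribe any $(C,\alpha)$-homogeneous set $Y_\tau$ with $\alpha<\alpha_0$. Then $F$ extends over $\tau$ so that for $x,y\in\tau$,
\begin{enumerate}[(a)]
\item $d(F(x),g(x))\le\lambda\rho(x)$;
\item $d(F(x),F(y))\simeq\rho(x)j(x,y)^\beta$;
\item $\dist(F(x),Y_\tau)\gtrsim\rho(x)j(x,\partial\tau)^\beta$, where $j(x,\partial\tau):=1$ if $\tau$ is a vertex.
\end{enumerate}
The number $h$ depends only on $X,m,H,\nu,\varpi,\lambda$ and the model. The constants in (b) and (c) depend in addition only on the pair $(C,\alpha)$ used for $\tau$.
\end{Lem}

\begin{proof}
We choose a small $t>0$ and then a much smaller $h$. By \eqref{eq:near}, the values of $\rho$ on any simplex are comparable, with a constant independent of $t$ and $h$.

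\emph{Case (A).} Let $e_0=0$ and let $e_1,\dots,e_m$ be the standard basis of $\R^m$. Let $\pi:\Omega\to\R^m$ be affine on simplices, with $\pi(v)=(t\rho(v))^{1/\beta}e_i$ at each vertex $v$ of color $i$. Then $\pi$ is injective on each simplex $\tau$. Up to scaling, $\pi(\tau)$ is affinely bi-Lipschitz to a face of the standard simplex, with a constant independent of $t$ and $h$.

Suppose that $\dim\tau\geq2$ and that $x,y$ lie in different facets of $\pi(\tau)$. Then the intersection of those facets contains a point $z$ with $|x-z|\lesssim|x-y|$. By (F1), a map which is sufficiently flat on each facet is therefore as flat as we wish on $\partial\pi(\tau)$. So we can choose, in decreasing order of $k$ and independently of $t$ and $h$, numbers $\e_k\le1/(2L_0)$ and $\e_k'$ for $1\le k\le m$ such that:
\begin{itemize}
\item $\e_k'$ corresponds to $\e_k$ in Lemma \ref{lem:avoidA};
\item if $\dim\tau=k\geq2$, a map which is $\e_{k-1}$-flat on each facet of $\pi(\tau)$ is $\e_k'$-flat on $\partial\pi(\tau)$.
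\end{itemize}

At a vertex $v$, use porosity to choose $F(v)$ within $h\rho(v)$ of $g(v)\Phi(\pi(v))$ and at distance $\gtrsim h\rho(v)$ from $Y_v$. Let $[v,w]$ be an edge. By (R2) and \eqref{eq:omega}, the map $\pi(v)\mapsto F(v)$, $\pi(w)\mapsto F(w)$ is within $o(1)\rho(v)$ of the $0$-flat map $g(v)\Phi$, as $h\to0$ with $t$ fixed. Since $|\pi(v)-\pi(w)|^\beta\simeq t\rho(v)$, (F2) shows that it is $\e_1'$-flat if $h$ is small.

Inductively, if $\dim\tau=k\geq1$, then $F\circ(\pi|_\tau)^{-1}$ is $\e_k'$-flat on $\partial\pi(\tau)$. Lemma \ref{lem:avoidA} with $Y=Y_\tau$ gives an $\e_k$-flat extension $\sigma_\tau$, and we set $F=\sigma_\tau\circ\pi$ on $\tau$.

We have $d(F(x),g(x))\le C'(t+h+\varpi(h))\rho(x)$, with $C'$ independent of $t$, $h$ and the sets $Y_\tau$. So (a) holds for suitable $t$ and $h$. Once these are fixed, $|\pi(x)-\pi(y)|^\beta\simeq\rho(x)j(x,y)^\beta$ on each simplex, which gives (b) and (c).

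\emph{Case (B).} Put $q_v=g(v)$ at vertices of color $0$. At vertices of color $1$, choose $q_v$ with $d(q_v,g(v))=t\rho(v)$. Choose $F(v)$ within $h\rho(v)$ of $q_v$ and at distance $\gtrsim h\rho(v)$ from $Y_v$. If $h$ is small in terms of $t$, then $d(F(v),F(w))\simeq t\rho(v)$ for each edge $[v,w]$. Extend over the edges by Lemma \ref{lem:avoidB}. Since $C_0$ does not depend on $Y_\tau$, the three properties follow as before.
\end{proof}

\subsection{Proof of Proposition \ref{prop:straight}}

Each ball $B(x,\delta(x)/2)$ meets boundedly many simplices of $\T_h$. So if Lemma \ref{lem:cells} is applied with uniform $(C,\alpha)$, then summing (b) along a segment gives
\begin{equation}\label{eq:upper}
d(F(x),F(y))\lesssim\rho(x)j(x,y)^\beta\qquad\text{if }|x-y|\le\delta(x)/2.
\end{equation}
In particular, $F$ is again a rough extension.

\emph{Step 1: separation from $f(E)$.} Suppose that $f(E)$ is $(C,\alpha)$-homogeneous with $\alpha<\alpha_0$. Apply Lemma \ref{lem:cells} with $\lambda=1$ and all $Y_\tau=f(E)$. We prove (R3) for $F$ by induction on skeleta. At vertices it is (c). Let $x\in\tau$ with $\dim\tau\geq1$, and write $\dist(F(x),f(E))=\e\rho(x)$. By (c), there is $x'\in\partial\tau$ with $j(x,x')^\beta\lesssim\e$. By (b), $\dist(F(x'),f(E))\lesssim\e\rho(x')$, so $\e\gtrsim1$ by induction. Replacing $g$ by $F$, we may assume from now on that $g$ is separated.

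\emph{Step 2: separation of the simplices.} Fix $\lambda>0$ with $\dist(g(x),f(E))\geq3\lambda\rho(x)$, and take $h$ from Lemma \ref{lem:cells}. Any map $F$ produced by that lemma satisfies (R1) and (R3), with constants independent of the sets $Y_\tau$. If $d(F(x),F(y))\le\lambda\rho(x)$, then
\[ \rho(y)\simeq\dist(F(y),f(E))\simeq\rho(x)\qquad\text{and}\qquad d(f(\hat x),f(\hat y))\lesssim\rho(x). \]
By \eqref{eq:near}, there is $M$, independent of the sets $Y_\tau$, such that
\begin{equation}\label{eq:far}
d(F(x),F(y))>\lambda\rho(x)\qquad\text{if }j(x,y)>M.
\end{equation}

Call distinct simplices $\tau,\tau'$ \emph{neighbors} if $j(\tau,\tau')\le M$. Each simplex has boundedly many neighbors. Hence $\T_h$ splits into boundedly many classes, each consisting of simplices of one dimension and containing no two neighbors. List the classes in order of nondecreasing dimension and build $F$ one class at a time, with
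\[ Y_\tau=\bigcup\{F(\tau'):\tau'\text{ is a neighbor of }\tau\text{ in an earlier class}\}. \]
By (b) and induction, for $\tau$ in the $k$-th class the set $Y_\tau$ is $(C_k,m/\beta)$-homogeneous, with $C_k$ independent of $\tau$. Since $m/\beta<\alpha_0$, this choice is allowed. Since the number of classes is bounded, (b), (c) and \eqref{eq:upper} hold with uniform constants.

Let $J=\min\{1,j\}^\beta$, which is a metric on $\Omega$. We claim that
\begin{equation}\label{eq:lower}
d(F(x),F(y))\gtrsim\rho(x)J(x,y)\qquad\text{for all }x,y\in\Omega.
\end{equation}
Let $x\in\tau$ and $y\in\tau'$. We induct on $\dim\tau+\dim\tau'$, which is at most $2m$. If $\tau=\tau'$, use (b). If the simplices are distinct and not neighbors, use \eqref{eq:far}.

If they are neighbors, then $\rho(x)\simeq\rho(y)$, so by symmetry we may assume that $\tau$ is in the later class. Then $F(y)\in Y_\tau$. Write $d(F(x),F(y))=\e\rho(x)$. If $\tau$ is a vertex, (c) gives $\e\gtrsim1$. Otherwise (c) gives a point $x'$ in a facet of $\tau$ with $j(x,x')^\beta\lesssim\e$, and then $d(F(x'),F(y))\lesssim\e\rho(x')$ by (b). By induction $J(x',y)\lesssim\e$. Hence $J(x,y)\lesssim\e$, which proves \eqref{eq:lower}.

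\emph{Step 3: the global estimate.} Put $F=f$ on $E$. For $x\in\Omega$, define $\rho(x,r)=\rho(\hat x,r)$ if $r\geq\delta(x)$, and $\rho(x,r)=(r/\delta(x))^\beta\rho(x)$ if $r\le\delta(x)$. We show that
\begin{equation}\label{eq:global}
d(F(x),F(y))\simeq\rho(x,|x-y|)\qquad\text{for all distinct }x,y\in\R^m.
\end{equation}
This implies quasisymmetry, because $t^{\min\{\nu,\beta\}}\le\rho(x,tr)/\rho(x,r)\le t^{1/\nu}$ for $t\geq1$. If $f$ is bi-Lipschitz and $\beta=1$, then $\rho(x,r)\simeq r$, and $F$ is bi-Lipschitz.

Let $r=|x-y|$. If $r\le\delta(x)/2$, then \eqref{eq:global} follows from \eqref{eq:upper} and \eqref{eq:lower}. Otherwise $\delta(x)\le2r$, $\delta(y)\le3r$ and $|\hat x-\hat y|\le6r$. Thus $R:=\rho(x,r)\simeq\rho(\hat x,r)\simeq\rho(\hat y,r)$, and by (R1),
\[ d(F(x),F(y))\lesssim\rho(x)+d(f(\hat x),f(\hat y))+\rho(y)\lesssim R. \]
Suppose that $\delta(x),\delta(y)\le\kappa r$, where $\kappa\le1/4$. Then $d(f(\hat x),f(\hat y))\gtrsim R$ and $\rho(x)+\rho(y)\lesssim\kappa^\nu R$, with constants independent of $\kappa$. For a suitable fixed $\kappa$, the lower bound follows from (R1).

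In the remaining case, one of the two points lies in $\Omega$ and has $\rho\gtrsim R$. If the other lies in $E$, use (R3). If not, use \eqref{eq:lower}, noting that $j(x,y)\geq\log\frac32$. \qed

\section{Proofs of the main results}\label{sec:proofs}

We may assume that $E$ is closed and proper and has at least two points. For smaller sets in Theorems \ref{thm:BL} and \ref{thm:QS}, a translate of the model or of a horizontal line is an extension.

\subsection{Proof of Theorem \ref{thm:BL}}\label{sec:rough}

Every power quasisymmetric $f:E\to G$ has a rough extension, namely
\[ g(x)=\bary(\phi_i(x),f(\hat x_i)). \]
Indeed, boundedly many $B_i$ meet $\overline B(x,\delta(x)/2)$, and for these $d(f(\hat x_i),f(\hat x))\lesssim\rho(x)$. Normalize so that $\delta(x)=1$, $f(\hat x)=1$ and $\rho(x)=1$. On this ball, $g$ is then uniformly bounded and Lipschitz in exponential coordinates. This gives (R1), and (R2) with $\varpi(t)\simeq t^{1/s}$.

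Under the hypotheses of Theorem \ref{thm:BL}, Proposition \ref{prop:flex} shows that $G$ is admissible with $\beta=1$ and $\alpha_0=Q-m>m$. The set $f(E)$ is $(C(L,m),m)$-homogeneous, so Proposition \ref{prop:straight} applies. \qed

\subsection{Proof of Theorem \ref{thm:QS}}

Following \cite{NZ}, a metric space is \emph{$H$-monotone} if it has a linear order such that $\max\{d(x,y),d(y,z)\}\le Hd(x,z)$ whenever $x<y<z$. Quasisymmetric images of monotone spaces are monotone, quantitatively. The next lemma uses V\"ais\"al\"a's compactness method \cite{V88}.

\begin{Lem}\label{lem:unif}
Let $G$ be a Carnot group with $Q>2$, and let $K\subset G$ be $H$-monotone. Then $K$ is porous, with a constant depending only on $G$ and $H$. Moreover, for each $\kappa>0$ there is $c=c(G,H,\kappa)>0$ such that any $p,q$ with $d(p,q)\le r$ and $\dist(\{p,q\},K)\geq\kappa r$ are joined by a curve of length at most $r/c$ that avoids $N(K,cr)$.
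\end{Lem}

\begin{proof}
We first check that a monotone space has topological dimension at most $1$. Open rays of the order are open sets. Given $x$ and $\e>0$, let $U^+=\{y:y<b\}$ if there is $b>x$ with $d(x,b)<\e$. Otherwise let $U^+=\{y:y\le x\}$, which is then open and closed. Define $U^-$ symmetrically. Then $U^+\cap U^-$ is a neighborhood of $x$ in $\overline B(x,H\e)$ with at most two boundary points.

Suppose that one of the assertions fails along a sequence $K_n$. After translating and dilating, $r=1$ and the center of the ball, or the point $p$, is the identity. Pass to a subsequence along which $\min\{1,\dist(\cdot,K_n)\}$ converges locally uniformly and, for the second assertion, $q_n\to q$. Let $K_\infty$ be the zero set of the limit function. Represent each point of $K_\infty$ as a limit of points of $K_n$, and order $K_\infty$ along a free ultrafilter. This shows that $K_\infty$ is $H$-monotone.

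Since $Q>2$, the group $G$ is homeomorphic to $\R^N$ with $N\geq3$. Hence the open set $G\setminus K_\infty$ is dense and connected \cite[Chapter IV]{HW}. So it contains a point of the unit ball and, for the second assertion, a rectifiable curve from $p$ to $q$. These stay a fixed distance from $K_n$ for large $n$. After appending a geodesic from $q$ to $q_n$, we have a contradiction in either case.
\end{proof}

We turn to the theorem. In case (1), $G$ is admissible of type (B) with $p=1$ \cite{J}. In case (2), it is admissible of type (A) with $\beta=1$. In case (3), Propositions \ref{prop:flex} and \ref{prop:snow} show that it is admissible of type (A) for all $\beta<1/s$ close to $1/s$, and $\alpha_0\to Q-ms$ as $\beta\to1/s$. Under the hypotheses on $\dim_Af(E)$, the theorem now follows from \S\ref{sec:rough} and Proposition \ref{prop:straight}. In the two remaining situations we construct a separated rough extension.

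\emph{Case 1: $m=1$.} The set $f(E)$ is monotone. By Lemma \ref{lem:unif}, at each vertex $v$ of $\T_{1/8}$ we can choose $g(v)\in B(f(\hat v),\rho(v))$ at distance $\gtrsim\rho(v)$ from $f(E)$. By \eqref{eq:near} and the same lemma, $g$ extends over each edge $[v,w]$ as a constant speed curve of length $\lesssim\rho(v)$ at distance $\gtrsim\rho(v)$ from $f(E)$. Then (R1)--(R3) hold.

\emph{Case 2: $E$ is uniformly disconnected.} For $k\in\Z$, let $\mathcal C_k$ be the set of components of $\{\delta<2^k\}$. Each $D\in\mathcal C_k$ contains a point $a_D\in E$ and lies in a parent $D^\uparrow\in\mathcal C_{k+1}$. Any two points of $D\cap E$ are joined by a chain in $E$ with steps less than $2^{k+1}$, so $\diam D\lesssim2^k$.

Order the children of each component, and give $E$ the resulting lexicographic order. Each set $D\cap E$ is then an interval, and points of $E$ within distance $2^k$ lie in the same $D\in\mathcal C_k$. Thus $E$ is monotone, and so is $f(E)$.

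For $D\in\mathcal C_k$ put $\rho_D=\rho(a_D,2^k)$. By Lemmas \ref{lem:gauge} and \ref{lem:unif}, there are points $p_D\in B(f(a_D),\rho_D)$ and constant speed curves $\gamma_D:[0,1]\to G$ from $p_D$ to $p_{D^\uparrow}$, of length $\lesssim\rho_D$ and at distance $\gtrsim\rho_D$ from $f(E)$. Define
\[ g(x)=\gamma_D(2^{1-k}\delta(x)-1)\qquad\text{if }x\in D\in\mathcal C_k\text{ and }\delta(x)\geq2^{k-1}. \]
Here $\rho(x)\simeq\rho_D$, so (R1) and (R3) hold. The definitions match along the sets $\{\delta=2^k\}$, and the local Lipschitz constant of $g$ is $\lesssim\rho/\delta$. This gives (R2). \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollaries \ref{cor:Heis} and \ref{cor:stable}]
Let $\mathbb K$ denote the complex numbers or the quaternions. The $n$-th Heisenberg algebra over $\mathbb K$ has $V_1=\mathbb K^n$, $V_2=\operatorname{Im}\mathbb K$ and $[X,Y]=\operatorname{Im}\sum\overline{X_i}Y_i$, so $Q>2n$. For $m\le n$ the plane $\R^m\subset\mathbb K^n$ is regular: given $\varphi$, take $Z_i=\varphi(e_i)$ for $i\le m$.

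Conversely, if $\R^m$ admits a bi-Lipschitz embedding, then by Pansu's differentiation theorem \cite{P}, $V_1$ has an abelian subspace of dimension $m$. A real orthonormal basis of this subspace is orthonormal over $\mathbb K$, so $m\le n$.

Next let $\mathfrak h=U_1\oplus\dots\oplus U_s$ be any graded Lie algebra with $s\geq2$ and $U_s\neq0$, and let $n\geq m$. Let $\mathcal P$ consist of the polynomial maps $\R^n\to\mathfrak h$ whose $U_\ell$-component has degree less than $\ell$, with the pointwise bracket. Form $\mathfrak g'=\R^n\ltimes\mathcal P$, with $[X,P]=\partial_XP$. Give $\R^n$ weight $1$, and give homogeneous $U_\ell$-valued polynomials of degree $i$ weight $\ell-i$.

This is a grading. Each element of weight at least $2$ is a derivative of an element of weight one less, so $\mathfrak g'$ is the Lie algebra of a Carnot group $G'$ of step $s$. The plane $\R^m\subset\R^n$ is regular, by the Poincar\'e lemma for polynomial $1$-forms in the first $m$ variables. Counting only $\R^n$, the constants, and the linear $U_s$-valued maps, we find that the homogeneous dimension of $G'$ satisfies $Q'\geq2n+\sum\ell\dim U_\ell$.

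For $\mathfrak h=U_{k+1}=\R$, the group $G'$ is $J^k(\R^n)$, which completes Corollary \ref{cor:Heis}. For $\mathfrak h=\mathfrak g$ and $n=m$, the constants form a homogeneous subgroup isomorphic to $G$, and its inclusion is bi-Lipschitz by homogeneity. Every subset of $G$ has Assouad dimension at most $Q<Q'-m$. So Theorems \ref{thm:BL} and \ref{thm:QS}(2) give Corollary \ref{cor:stable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rect}]
The metric of $K$ is bi-Lipschitz equivalent to an ultrametric $u$ \cite[Proposition 15.7]{DS97}. An ultrametric space of Assouad dimension less than $m$ admits a bi-Lipschitz embedding into $\R^m$ \cite[Theorem 3.8]{LM}. Apply this to the ultrametric $u^n$, where $n>Q$, or $n=1$ if $\dim_AK<m$. We obtain a uniformly disconnected $E\subset\R^m$ and a bijection $f:E\to K$ with $d(f(x),f(y))\simeq|x-y|^{1/n}$. Now use Theorem \ref{thm:QS} or Theorem \ref{thm:BL}.

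Finally, let $\dim G\geq18m^2$. If $s<6m$, then $3ms<\dim G\le Q$. If $s\geq6m$, then $Q\geq s(s+1)/2>3ms$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:PI}}

The space $X$ is quasiconvex \cite[Theorem 17.1]{C}, and it has a $p$-Poincar\'e inequality for some $p<Q-1$ \cite{KZ}. After a bi-Lipschitz change of metric, it is admissible of type (B).

\emph{Sufficiency.} Let $\gamma:[0,T]\to X$ be a bridge over $(a,b)$, and put $\ell=(b-a)/2$. Then $T\simeq\rho(a,\ell)\simeq\rho(b,\ell)$. For $0<t\le\ell$ define
\[ g(a+t)=\gamma\left(\frac T2\,\frac{\rho(a,t)}{\rho(a,\ell)}\right),\qquad g(b-t)=\gamma\left(T-\frac T2\,\frac{\rho(b,t)}{\rho(b,\ell)}\right). \]
On an unbounded component put $g(x)=\gamma(\rho(x))$. Properties (R1) and (R3) follow from the definition of a bridge. Property (R2) holds because $\log\rho(a,t)$ is a Lipschitz function of $\log t$. Now apply Proposition \ref{prop:straight}.

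\emph{Necessity.} A quasisymmetric extension $F$ is $H\psi$-quasisymmetric for some $H$ and $\nu$. For $x\notin E$ put $r(x)=d(F(x),F(\hat x))$, so that $\dist(F(x),f(E))\geq r(x)/H$. Fix $h$ with $H\psi(h)\le1/(2H)$, and replace $F$ on each edge $[v,w]$ of $\T_h$ by a geodesic. This geodesic has length at most $r(v)/(2H)$, so it stays at distance at least $r(v)/(2H)$ from $f(E)$.

For vertices $w$ between $\hat v$ and $v$ we have $r(w)\le H(\delta(w)/\delta(v))^\nu r(v)$, and each dyadic range of $\delta$ contains boundedly many of them. So the new curve has length $\lesssim r(v)$ between $f(\hat v)$ and $F(v)$. On a bounded component $(a,b)$ we also have $r(v)\le Hd(f(a),f(b))$, and on an unbounded component the curve is unbounded. Parametrized by length, these curves are bridges with a uniform constant.

\emph{An example without bridges.} We vary the gluing examples of \cite{HV,HVZ}. Let $\beta=\log3/\log4$, and let $\Gamma:[0,\infty)\to\R^2\times\{0\}$ parametrize the unbounded von Koch ray $R$, so that $\Gamma(0)=0$ and $|\Gamma(t)-\Gamma(t')|\simeq|t-t'|^\beta$. Let $X$ consist of two copies of $\R^3$ glued along $R$, with the length metric. It is complete, unbounded and $3$-regular. Since $R$ is Ahlfors regular of dimension $1/\beta>1$, the space $X$ has a $2$-Poincar\'e inequality \cite[Theorem 6.15]{HK}.

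To verify full connectedness, let $Z$ be closed with $X\setminus Z$ connected, and let $U$ be a domain that meets $Z$ with $Z\cap\partial U=\emptyset$. We must show that $U\setminus Z$ is connected. The sets $Z'=Z\cap U$ and $Z\setminus Z'$ are closed and disjoint. So a path from $Z\setminus Z'$ to $Z'$ meets $X\setminus Z$ before it meets $Z'$, and hence $X\setminus Z'$ is connected. The ray $R$ is an absolute retract, so $X$ deformation retracts onto $R$ and $H_1(X)=0$. The Mayer--Vietoris sequence for $X=U\cup(X\setminus Z')$ now shows that $U\setminus Z$ is connected.

Let $E=\{-2,-1\}\cup[0,\infty)$. Put $f=\Gamma$ on $[0,\infty)$, and let $f(-2)$ and $f(-1)$ be the two copies of the point $(0,0,1)$. Then $d(f(t),f(t'))\simeq|t-t'|^\beta$, so $f$ is power quasisymmetric. Every curve from $f(-2)$ to $f(-1)$ meets $R\subset f(E)$. Thus $f$ has no continuous injective extension to $\R$. \qed

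\end{document}
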